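\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cu}{\underline{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{An Optimal Commutator Representation for\\ Compact Self-Adjoint Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a compact self-adjoint operator $A$ whose positive and negative parts
have the same trace (finite or not), we construct self-adjoint operators $S$
and $T$ with $A=\im(ST-TS)$. Up to absolute constants, their singular values
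are as small as possible at every index at once. The optimal rate is the slope
of a tangent, in a construction adapted from Cox and Hobson's treatment of the
Skorokhod embedding problem. We use the representation to characterise, for
every pair of operator ideals, the compact operators which are a single
commutator of this kind. In particular we determine the self-commutators of
each Schatten class.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Hc$ be a separable, infinite-dimensional complex Hilbert space, and let
$\Ic$ and $\Jc$ be two-sided ideals of $B(\Hc)$. The single commutator
problem, which goes back to Pearcy and Topping \cite{PT}, asks which operators
can be written as $[X,Y]=XY-YX$ with $X\in\Ic$ and $Y\in\Jc$. If finite sums
of commutators are allowed then the answer is known. After work of Weiss
\cite{Weiss} and Kalton \cite{Kalton} on Hilbert--Schmidt operators, the
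general case was settled by Dykema, Figiel, Weiss and Wodzicki \cite{DFWW}.
Single commutators are much less well understood. See \cite{Anderson,Brown}
for a basic construction and a basic obstruction, and \cite{BPW} for a survey.

The self-adjoint form of the problem is to solve $A=\im[S,T]$ with self-adjoint
$S\in\Ic$ and $T\in\Jc$. When $\Ic=\Jc$ this is the same as writing $A$ as a
self-commutator $X^*X-XX^*$ with $X\in\Ic$. Radjavi \cite{Radjavi} described the
self-commutators of bounded operators. In 1980 Fan and Fong \cite{FanFong}
showed that a compact self-adjoint $A$ is the self-commutator of a compact
operator if and only if $\tr A_+=\tr A_-$. Bounds on the operator norm of a
solution were given by Fong \cite{Fong}, and versions for classical Lie
algebras of operators in \cite{BPW}. The possible singular values of a
solution are encoded implicitly in the infinite system of Horn inequalities
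\cite{BLT}. However, to our knowledge the question of Fan and Fong has had no
explicit answer for any Schatten class, even for Hilbert--Schmidt operators.

Our first aim is to find out how fast the singular values of a solution can
decay. The idea comes from the paper of Cox and Hobson \cite{CH}, which extends
an embedding of Perkins \cite{Perkins} to laws that need not be integrable.
They record the two halves of a law in one function $c$, concave on each side
of the origin. Slopes of tangents drawn from one side to the other bound the
extremes of every embedding from below. One construction attains all these
bounds together, so that any question about integrability becomes a question
about the slopes. We carry out the same programme with the positive and
negative eigenvalues of $A$ in place of the two tails of the law. (An analogy
between $H^1$ and sums of commutators is already present in \cite{Kalton}.)

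Our second aim is to apply this to ideals. We obtain a necessary and sufficient
condition, in terms of the eigenvalues of $A$, which solves the self-adjoint
problem for all $\Ic$ and $\Jc$ with at least one of them proper. The theorem
of Fan and Fong is the case where both consist of all compact operators. It is
enough to assume that one of the two factors is self-adjoint. Commutators in
which neither factor is self-adjoint behave differently, and we do not
characterise them.

In Section~\ref{sec:rep} we define the slopes, prove the lower bound and
construct a representation which attains it up to constants. In
Section~\ref{sec:ideals} we pass to ideals and compare one commutator with
several. The last section makes the criterion explicit for Schatten classes.

\section{A representation of a general compact operator as a
commutator}\label{sec:rep}

For $B\in B(\Hc)$ and $n\ge0$ let
$s_{n+1}(B)=\inf\{\|B-R\|:\rank R\le n\}$. For a closed subspace $V$ we write
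$B_V$ for the compression of $B$ to $V$.

Let $A=A_+-A_-$ be compact and self-adjoint. Let
$\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$ be the non-zero
eigenvalues of $A_+$ and $A_-$, counted with multiplicity, a finite list being
completed with zeros. Define $c$ on the integers by $c(0)=0$ and
\[
c(m)=\alpha_1+\cdots+\alpha_m,\qquad c(-m)=\beta_1+\cdots+\beta_m
\qquad(m\ge1).
\]
We call $A$ \emph{balanced} if $c(\infty)=c(-\infty)$, where the common value
may be infinite. For $n\ge0$ put $\cu(n)=\min\{c(n),c(-n)\}$ and
\begin{equation}\label{eq:theta}
\theta(n)=\sup_{m\ne0}\frac{c(m)-\cu(n)}{|m|}.
\end{equation}
The sequence $\theta$ is non-negative and non-increasing, and
$\theta(0)=\|A\|$.

\begin{rem}
Draw the graph of $c$, which is concave on each side of the origin, and mark
the point at height $\cu(n)$ on the vertical axis. Then $\theta(n)$ is the
steepness of the steeper of the two tangents from this point to the graph. In
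\cite{CH} the tangent starts from a point of the graph itself. We shall see in
Remark~\ref{rem:CH} that this choice corresponds to sums of commutators.
\end{rem}

There is a useful dual description. For $t>0$ let
\[
G_+(t)=\sum_i(\alpha_i-t)^+,\qquad G_-(t)=\sum_i(\beta_i-t)^+ .
\]
Since $G_\pm(t)=\sup_{m\ge0}\{c(\pm m)-mt\}$, we have
\begin{equation}\label{eq:dual}
\theta(n)\le t\iff \max\{G_+(t),G_-(t)\}\le\cu(n).
\end{equation}
If $A\ne0$ is balanced then $G_\pm(t)<c(\infty)=\lim\cu(n)$, so
$\theta(n)\to0$. Conversely, if $\theta(n)\to0$ then
$c(\pm\infty)=\sup_tG_\pm(t)\le\lim\cu(n)$. Hence $A$ is balanced if and only
if $\theta(n)\to0$.

The main theorem says that $\theta$ is the least possible product of the
singular values of the two factors, and that this product can be shared
between them in any way we please.

\begin{thm}\label{thm:main}
Let $A$ be compact and self-adjoint.
\begin{enumerate}
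\item If $A=\im[S,T]$ with $S$ and $T$ bounded and self-adjoint, then
\begin{equation}\label{eq:lower}
\theta(4n)\le2\,s_{n+1}(S)\,s_{n+1}(T)\qquad(n\ge0).
\end{equation}
\item Suppose that $A$ is balanced. Let $(g_n)_{n\ge0}$ and $(h_n)_{n\ge0}$ be
non-negative, non-increasing sequences with $g_nh_n\ge\theta(n)$. Then there
are bounded self-adjoint $S$ and $T$ such that $A=\im[S,T]$ and
\begin{equation}\label{eq:upper}
s_{32n+1}(S)\le500\,g_n,\qquad s_{32n+1}(T)\le500\,h_n\qquad(n\ge0).
\end{equation}
\end{enumerate}
\end{thm}

We have not tried to optimise the constants. The link with self-commutators is
the identity
\begin{equation}\label{eq:self}
X^*X-XX^*=\im[S,T],\qquad X=(S+\im T)/\sqrt2 ,
\end{equation}
and the first part of the theorem will follow from the next lemma.

\begin{lem}\label{lem:lower}
If $A=X^*X-XX^*$ with $X$ bounded, then $\theta(2n)\le s_{n+1}(X)^2$ for all
$n\ge0$.
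\end{lem}

\begin{proof}
Let $P=X^*X$ and $Q=XX^*$, and write $p_i=s_i(P)=s_i(Q)=s_i(X)^2$. For $B\ge0$,
Ky Fan's principle states that $\sigma_k(B)=\sum_{i\le k}s_i(B)$ is the
supremum of $\tr(BE)$ over projections $E$ of rank $k$. Thus $\sigma_k$ is
subadditive. Any two projections of ranks $n$ and $m$ lie below one of rank
$n+m$, so also $\sigma_{n+m}(B+B')\ge\sigma_n(B)+\sigma_m(B')$ for $B,B'\ge0$.
Applying both facts to $Q+A_+=P+A_-$ gives
\[
\sigma_n(Q)+c(m)\le\sigma_{n+m}(P)+c(-(n+m)).
\]
Hence, for $m\ge0$,
\begin{equation}\label{eq:kyfan}
c(m)-c(-(n+m))\le p_{n+1}+\cdots+p_{n+m}\le m\,p_{n+1}.
\end{equation}
Also $\alpha_{n+1}\le p_{n+1}$, because $A\le P$.

If $1\le m\le n$, then \eqref{eq:kyfan} gives $c(m)-c(-2n)\le m\,p_{n+1}$. If
$m>n$, then
\[
c(m)-c(-2n)\le c(n)-c(-2n)+(m-n)\alpha_{n+1}\le m\,p_{n+1}.
\]
For every $m\ge1$ we also have $c(m)-c(2n)\le m\alpha_{n+1}\le m\,p_{n+1}$. So
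$c(m)-\cu(2n)\le m\,p_{n+1}$ for $m\ge1$. Replacing $X$ by $X^*$ changes the
sign of $A$ and deals with negative $m$.
\end{proof}

\begin{rem}
Take $g_n=h_n=\sqrt{\theta(n)}$ in the theorem and define $X$ by
\eqref{eq:self}. Then $s_{64n+1}(X)\le500\sqrt{2\theta(n)}$. By
Lemma~\ref{lem:lower}, every other solution $X'$ of the self-commutator
equation satisfies
\[
s_{128n+1}(X)\le710\,s_{n+1}(X')\qquad(n\ge0).
\]
So a single solution $X$ lies in every ideal that contains any solution.
\end{rem}

The construction has three steps. We first find a good order in which to use
up a list of eigenvalues. We then turn this into a chain of subspaces which
splits $A$ into blocks of trace zero. Finally we solve the equation on each
block and join the solutions together.

For the first step, removing the largest eigenvalues whole would involve few
indices, while cutting them all down to a common level would leave a small
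remainder. The following rule does both, up to a factor of two.

\begin{lem}\label{lem:cut}
Let $a_1\ge a_2\ge\cdots\to0$, with $a_1>0$ and $a=\sum a_i\le\infty$. There
are continuous non-increasing functions $\rho_i:[0,a)\to[0,a_i]$ and a
function $\ell:[0,a)\to(0,a_1/2]$ such that, for each $L$,
\begin{enumerate}
\item[(a)] $\sum_i(a_i-\rho_i(L))=L$;
\item[(b)] $\min\{a_i,\ell(L)\}\le\rho_i(L)\le2\ell(L)$ for all $i$;
\item[(c)] if $L\le a_1+\cdots+a_n$, then $\rho_i(L)=a_i$ for all $i>2n$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from $(a_i)$ and carry out the following step for each $k=1,2,\dots$
with $a_k>0$. At the start of step $k$ the first $k-1$ entries equal $a_k/2$.
Lower the $k$th entry continuously from $a_k$ to $a_k/2$, keeping
$\ell=a_k/2$. Then lower the first $k$ entries together from $a_k/2$ to
$a_{k+1}/2$, with $\ell$ equal to their common value.

The total amount removed increases continuously towards $a$, and we take it as
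the parameter $L$. Then (a) holds, and (b) holds in both halves of each step.
If $\rho_i(L)<a_i$ for some $i>2n$, then step $i$ has begun, and
\[
L>\sum_{k\le2n}(a_k-a_i/2)\ge a_1+\cdots+a_n .
\]
This proves (c).
\end{proof}

In the second step we lower an eigenvalue by rotating its eigenvector towards
one whose eigenvalue is almost zero. Such plane rotations are familiar from
proofs of the Schur--Horn theorem. Some care is needed because $A$ may have no
kernel.

\begin{lem}\label{lem:flag}
Let $A\ne0$ be balanced. Let $0=n_0<n_1<\cdots$ be integers with
$n_{j+1}\ge2n_j$ and $\theta(n_{j+1})<\theta(n_j)$, the sequence ending if
$\theta(n_j)=0$. Then there are closed subspaces
$\Hc=V_0\supset V_1\supset\cdots$ with
\begin{equation}\label{eq:flag}
\dim V_j^\perp\le8n_j,\qquad \tr A_{V_j^\perp}=0,\qquad
\bigl\||A|_{V_j}\bigr\|\le8\theta(n_j).
\end{equation}
\end{lem}

\begin{proof}
Fix an orthonormal basis of eigenvectors of $A$. We shall use certain members
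of it, with eigenvalues $-z\le0$, as \emph{spare} vectors. If $\ker A$ is
infinite-dimensional we take them from the kernel. Otherwise $A$ has infinite
rank. Replacing $A$ by $-A$ if necessary, we may then assume that every
$\beta_i$ is positive, and we take eigenvectors for $-\beta_i$ with $i$ large.
In both cases $z$ can be made as small as we wish.

Let $\rho_i^+,\ell^+$ and $\rho_i^-,\ell^-$ be given by Lemma~\ref{lem:cut} for
$(\alpha_i)$ and $(\beta_i)$, and put $L_j=\cu(n_j)$.

\emph{The induction.} As long as $\theta(n_j)>0$, the data at stage $j$ consist
of:
\begin{itemize}
\item the finite set $D_j$ of indices $i$ for which the eigenvector for
$-\beta_i<0$ has been used as a spare;
\item a number $M_j\in[0,L_j]$;
\item a unit vector $u_i$ for each $i$ with $\alpha_i>0$, and a unit vector
$v_i$ for each $i\notin D_j$ with $\beta_i>0$.
\end{itemize}
Each $u_i$ or $v_i$ is a combination of the corresponding eigenvector and
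finitely many spares attached to it. No spare is attached twice, and none is
attached if $i>2n_j$. The space $V_j$ is the closed span of the $u_i$, the
$v_i$ and the unused basis vectors of $\ker A$. We require that
\begin{gather}
\ip{Au_i}{u_i}=\rho_i^+(L_j),\qquad \ip{Av_i}{v_i}=-\rho_i^-(M_j),
\label{eq:I1}\\
\ip{A_-u_i}{u_i}\le\tfrac12(1-2^{-j})\ip{A_+u_i}{u_i},\label{eq:I2}\\
M_j+\sum_{i\in D_j}\rho_i^-(M_j)=L_j.\label{eq:I3}
\end{gather}
At stage $0$ we take the eigenvectors themselves, with $D_0=\emptyset$ and
$M_0=0$.

Suppose that stage $j$ is complete. If $\theta(n_{j+1})=0$, then $A_+$ and
$A_-$ have rank at most $n_{j+1}$, and $V_{j+1}=V_j\cap\ker A$ satisfies
\eqref{eq:flag}. Otherwise $L_j<L_{j+1}<c(\infty)$. To each $u_i$ and $v_i$
with $i\le2n_{j+1}$ attach one new spare, which is not an eigenvector for any
$-\beta_k<0$ with $k\le2n_{j+1}$. Choose the values $z$ so small that:
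\begin{enumerate}
\item[(i)] the $q$th spare used in the whole construction has
$z\le4^{-q}\beta_{4q}$;
\item[(ii)] $z\le2^{-j-2}\rho_i^+(L_{j+1})$ for the spare attached to $u_i$,
and $z\le\rho_i^-(L_{j+1})$ for the spare attached to $v_i$;
\item[(iii)] the new values of $z$ add up to at most $L_{j+1}-L_j$.
\end{enumerate}
The bounds in (ii) are positive by Lemma~\ref{lem:cut}(b). These choices fix
$D_{j+1}$.

The continuous function $x+\sum_{i\in D_{j+1}}\rho_i^-(x)$ is at most $L_{j+1}$
at $x=M_j$, by \eqref{eq:I3} and (iii), and at least $L_{j+1}$ at $x=L_{j+1}$.
So we can choose $M_{j+1}\in[M_j,L_{j+1}]$ to satisfy \eqref{eq:I3} at stage
$j+1$.

Let $w$ be one of the $u_i$ or $v_i$ with $i\le2n_{j+1}$, and let $e$ be its
new spare. Replace $w$ by $w'=w\cos\phi+e\sin\phi$. Since $e$ is an eigenvector
orthogonal to $w$,
\[
\ip{Aw'}{w'}=\ip{Aw}{w}\cos^2\phi-z\sin^2\phi .
\]
The value demanded by \eqref{eq:I1} at stage $j+1$ lies between $\ip{Aw}{w}$
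and $-z$, by monotonicity and (ii), so it is attained for some $\phi$. For
$i>2n_{j+1}$ no change is needed, by Lemma~\ref{lem:cut}(c). If $w=u_i$, then
\begin{align*}
\ip{A_+w'}{w'}&=\ip{A_+w}{w}\cos^2\phi\ \ge\ \rho_i^+(L_{j+1}),\\
\ip{A_-w'}{w'}&\le\ip{A_-w}{w}\cos^2\phi+z .
\end{align*}
By (ii) the ratio of the second quantity to the first increases by at most
$2^{-j-2}$, which preserves \eqref{eq:I2}. This completes stage $j+1$.

\emph{Dimension and trace.} We have $V_{j+1}\subset V_j$, with codimension
equal to the number of new spares, which is at most $4n_{j+1}$. So
$\dim V_j^\perp\le4(n_1+\cdots+n_j)\le8n_j$. Consider the finite-dimensional
span of the eigenvectors involved in rotations. It is the orthogonal sum of
$V_j^\perp$ and the rotated vectors, so
\begin{align*}
\tr A_{V_j^\perp}
&=\sum_i\bigl(\alpha_i-\rho_i^+(L_j)\bigr)
-\sum_{i\notin D_j}\bigl(\beta_i-\rho_i^-(M_j)\bigr)-\sum_{i\in D_j}\beta_i\\
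&=L_j-M_j-\sum_{i\in D_j}\rho_i^-(M_j)=0 .
\end{align*}

\emph{The norm.} Write $\theta=\theta(n_j)$, so that $G_\pm(\theta)\le L_j$ by
\eqref{eq:dual}. The vectors spanning $V_j$ lie in mutually orthogonal
subspaces which reduce $A$. Hence $|A|_{V_j}$ is diagonal in this basis, and it
is enough to bound its diagonal entries.

By Lemma~\ref{lem:cut}(a) and (b), $L_j\le G_+(\ell^+(L_j))$. As $G_+$ is
strictly decreasing on $(0,\alpha_1]$, it follows that $\ell^+(L_j)\le\theta$.
Then \eqref{eq:I2} and Lemma~\ref{lem:cut}(b) give
\[
\ip{|A|u_i}{u_i}\le3\ip{Au_i}{u_i}\le6\theta .
\]

For the $v_i$, let $\ell=\ell^-(M_j)$ and $N=\#\{i:\beta_i\ge\ell\}\ge1$. At
most $N/4$ integers $q$ have $\beta_{4q}\ge\ell$, so (i) gives
\[
\sum_{i\in D_j}\min\{\beta_i,\ell\}\le\frac{N\ell}4+\frac\ell3<\frac{3N\ell}4 .
\]
Therefore
\begin{align*}
L_j&=\sum_{i\notin D_j}\bigl(\beta_i-\rho_i^-(M_j)\bigr)+\sum_{i\in D_j}\beta_i\\
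&\le G_-(\ell)+\sum_{i\in D_j}\min\{\beta_i,\ell\}
\ <\ G_-(\ell)+\frac{3N\ell}4\ \le\ G_-(\ell/4).
\end{align*}
Hence $\ell<4\theta$. Since $A_+v_i=0$, we conclude that
$\ip{|A|v_i}{v_i}=\rho_i^-(M_j)\le8\theta$.
\end{proof}

For a single block we use the classical weighted shift solution
\cite{FanFong,Fong}.

\begin{lem}\label{lem:block}
Let $B$ be a Hermitian matrix with $\tr B=0$ and $\|B\|\le gh$, where $g,h>0$.
Then $B=\im[S,T]$ for Hermitian matrices with $\|S\|\le2g$ and $\|T\|\le2h$.
\end{lem}

\begin{proof}
Put $t=gh$. Order the eigenvalues by choosing a positive one whenever the
current sum is below $t$ and a positive one remains, and a non-positive one
otherwise. All the partial sums $b_k$ then lie in $[0,2t]$, and the last is
zero. If $(e_k)$ are the eigenvectors in this order, then
$Xe_k=\sqrt{b_k}\,e_{k+1}$ defines a matrix with $X^*X-XX^*=B$ and
$\|X\|^2\le2t$. By \eqref{eq:self}, $B=\im[S,T]$ with
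$\|S\|,\|T\|\le2\sqrt t$. Multiply $S$ by $\sqrt{g/h}$ and $T$ by
$\sqrt{h/g}$.
\end{proof}

In the third step we separate the spectra of the diagonal blocks and solve for
the other blocks. This is a standard device for commutators, based on the
equation studied by Rosenblum \cite{Rosenblum}; see for example \cite{JOS}.
Here we let the factor which provides the separation change from one block to
the next. This is what allows $(g_n)$ and $(h_n)$ to be arbitrary.

\begin{lem}\label{lem:join}
Let $\Hc=V_0\supset V_1\supset\cdots$ be a finite or infinite chain of closed
subspaces, with intersection $V_\infty$. Suppose that each
$H_j=V_j\ominus V_{j+1}$ is finite-dimensional, that $\tr A_{H_j}=0$, and that
$A$ vanishes on $V_\infty$. Let $(\gamma_j)$ and $(\eta_j)$ be positive
non-increasing sequences, indexed like the $H_j$, whose products
$t_j=\gamma_j\eta_j$ satisfy
\[
t_{j+1}\le t_j/16,\qquad \bigl\||A|_{V_j}\bigr\|\le t_j .
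\]
Then $A=\im[S,T]$ for bounded self-adjoint $S$ and $T$ which vanish on
$V_\infty$ and satisfy $\|S_{V_j}\|\le10\gamma_j$ and $\|T_{V_j}\|\le10\eta_j$.
\end{lem}

\begin{proof}
Let $E_j$ be the projection onto $H_j$, and write $B_{jl}=E_jBE_l$. We have
$\|A_{jl}\|\le\||A|^{1/2}E_j\|\,\||A|^{1/2}E_l\|\le\sqrt{t_jt_l}$, and so
\begin{equation}\label{eq:row}
\sum_{l>j}2^{l-j}\|A_{jl}\|\le t_j .
\end{equation}
By Lemma~\ref{lem:block}, $A_{jj}=\im[S_j,T_j]$ with $\|S_j\|\le2\gamma_j$ and
$\|T_j\|\le2\eta_j$. Set
\[
S_{jj}=6\gamma_jE_j+S_j,\qquad T_{jj}=6\eta_jE_j+T_j .
\]

Say that $j$ is of the first type if $\gamma_{j+1}\le\gamma_j/4$, and of the
second type otherwise. In the second case $\eta_{j+1}\le\eta_j/4$. (A last
index needs no type.) Let $\mathcal B$ be the complete metric space of arrays
$R=(R_{jl})_{j<l}$ of operators $R_{jl}:H_l\to H_j$ with
\[
\|R\|_*=\sup_j\sum_{l>j}2^{l-j}\|R_{jl}\|\le1 .
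\]
Given $R\in\mathcal B$, define for $j<l$
\[
(S_{jl},T_{jl})=
\begin{cases}
(0,\ \eta_jR_{jl})&\text{if $j$ is of the first type,}\\
(\gamma_jR_{jl},\ 0)&\text{if $j$ is of the second type,}
\end{cases}
\]
and put $S_{lj}=S_{jl}^*$ and $T_{lj}=T_{jl}^*$. Within $V_j$, the $d$th block
diagonal of $S$ above or below the main one has norm at most $2^{-d}\gamma_j$.
So these blocks define a bounded self-adjoint operator, zero on $V_\infty$,
with $\|S_{V_j}\|\le(8+2)\gamma_j$. The same argument applies to $T$.

For $j\le l$ consider
\[
[S,T]_{jl}=\sum_k(S_{jk}T_{kl}-T_{jk}S_{kl}).
\]
The terms with $k<j$ vanish, because one of $S$ and $T$ has zero blocks in all
the positions $(k,k')$ and $(k',k)$ with $k'>k$. If $l=j$, the terms with $k>j$
vanish for the same reason, and so $\im[S,T]_{jj}=A_{jj}$. If $l>j$ and $j$ is
of the first type, then
\[
[S,T]_{jl}=S_{jj}T_{jl}-\sum_{k>j}T_{jk}S_{kl},
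\]
and the equation $\im[S,T]_{jl}=A_{jl}$ becomes
\begin{equation}\label{eq:fix1}
R_{jl}=\frac16\Bigl(-\frac{\im A_{jl}}{t_j}-\frac{S_jR_{jl}}{\gamma_j}
+\frac1{\gamma_j}\sum_{k>j}R_{jk}S_{kl}\Bigr).
\end{equation}
If $j$ is of the second type, it becomes
\begin{equation}\label{eq:fix2}
R_{jl}=\frac16\Bigl(\frac{\im A_{jl}}{t_j}-\frac{T_jR_{jl}}{\eta_j}
+\frac1{\eta_j}\sum_{k>j}R_{jk}T_{kl}\Bigr).
\end{equation}
It remains to show that the right-hand sides define a contraction $\Phi$ of
$\mathcal B$ into itself.

Let $j$ be of the first type; the other case is symmetric. For $k>j$,
\begin{equation}\label{eq:off}
\sum_{l>j,\ l\ne k}2^{l-k}\|S_{kl}\|
\le\Bigl(\gamma_k+\sum_{j<l<k}4^{l-k}\gamma_l\Bigr)\|R\|_*
\le\frac{\gamma_j}3\|R\|_*,
\end{equation}
while $\|S_{kk}\|\le8\gamma_k\le2\gamma_j$. Multiply \eqref{eq:fix1} by
$2^{l-j}=2^{k-j}2^{l-k}$, take norms and sum over $l$. Using \eqref{eq:row} we
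obtain
\[
\|\Phi(R)\|_*\le\tfrac16\bigl(1+2+\tfrac73\bigr)<1 .
\]
The off-diagonal blocks of $S$ depend real-linearly on $R$, so \eqref{eq:off}
applies to differences as well. Hence
\[
\|\Phi(R)-\Phi(R')\|_*\le\tfrac16\bigl(2+\tfrac73+\tfrac13\bigr)\|R-R'\|_*
=\tfrac79\|R-R'\|_* .
\]
At the fixed point $\im[S,T]$ and $A$ have the same blocks for $j\le l$. Both
are self-adjoint and vanish on $V_\infty$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, let $\tau>0$ and $X=(\tau S+\im\tau^{-1}T)/\sqrt2$. By
\eqref{eq:self} and Lemma~\ref{lem:lower},
\[
\theta(4n)\le s_{2n+1}(X)^2
\le\tfrac12\bigl(\tau s_{n+1}(S)+\tau^{-1}s_{n+1}(T)\bigr)^2 .
\]
Taking the infimum over $\tau$ gives \eqref{eq:lower}.

For the second part we may suppose that $A\ne0$. We first arrange that
$g_nh_n=\theta(n)$. If $\theta(n)=0$ put $g_n'=h_n'=0$, and otherwise put
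\[
g_n'=\sup\{\theta(l)/h_l:\ l\ge n,\ \theta(l)>0\},\qquad
h_n'=\theta(n)/g_n' .
\]
Then $g_n'\le g_n$, $h_n'\le h_n$, and $(g_n')$ is non-increasing. If
$\theta(n+1)>0$ then
\[
h_n'=\min\{h_n,\ h_{n+1}'\theta(n)/\theta(n+1)\}\ge h_{n+1}' ,
\]
so $(h_n')$ is non-increasing too. We replace $g,h$ by $g',h'$.

Let $n_0=0$. While $\theta(n_j)>0$, let $n_{j+1}$ be the least integer
$n\ge2n_j$ with $\theta(n)\le\theta(n_j)/16$. This exists because $A$ is
balanced. Take the subspaces $V_j$ of Lemma~\ref{lem:flag}. By
\eqref{eq:flag} the compression of $|A|$ to their intersection is zero, so $A$
vanishes there. Thus Lemma~\ref{lem:join} applies with
$\gamma_j=\sqrt8\,g_{n_j}$ and $\eta_j=\sqrt8\,h_{n_j}$, and gives $S$ and $T$
with $A=\im[S,T]$.

Given $n\ge0$, let $j$ be the largest index with $n_j\le2n$. The operator $S$
differs from $S_{V_j}\oplus0$ by one of rank at most $16n_j\le32n$. Therefore
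\[
s_{32n+1}(S)\le\|S_{V_j}\|\le10\sqrt8\,g_{n_j},
\]
and this also holds when $\theta(n_j)=0$, since then $V_j=V_\infty$. We claim
that $g_{n_j}\le16g_n$. This is clear if $n\le n_j$ or $\theta(n_j)=0$.
Otherwise $2n_j\le2n<n_{j+1}$, so that
\[
g_nh_n=\theta(n)\ge\theta(2n)>\theta(n_j)/16=g_{n_j}h_{n_j}/16,
\]
and the claim follows from $h_n\le h_{n_j}$. As $160\sqrt8<500$, we have proved
\eqref{eq:upper} for $S$. The proof for $T$ is the same.
\end{proof}

\section{Applications to operator ideals}\label{sec:ideals}

Let $\Ic$ and $\Jc$ be non-zero ideals of $B(\Hc)$, at least one of which is
proper, and let $\Ic\Jc$ be their product. Write $\Sigma(\Ic)$ for the set of
bounded, non-negative, non-increasing sequences whose diagonal operator lies in
$\Ic$. We use the following standard facts, for which see \cite{DFWW}. An
operator lies in $\Ic$ if and only if its singular values form a sequence in
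$\Sigma(\Ic)$. This set is a convex cone. It contains any non-negative,
non-increasing sequence dominated by one of its members, and it is stable under
repeating each term a fixed number of times. Finally, $\Sigma(\Ic\Jc)$ consists
of the non-negative, non-increasing sequences dominated by some $(g_nh_n)$ with
$g\in\Sigma(\Ic)$ and $h\in\Sigma(\Jc)$.

\begin{thm}\label{thm:ideals}
For a compact self-adjoint operator $A$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A=\im[S,T]$ with self-adjoint $S\in\Ic$ and $T\in\Jc$;
\item[(ii)] $A=[S,Y]$ with self-adjoint $S\in\Ic$ and arbitrary $Y\in\Jc$;
\item[(iii)] $\theta\in\Sigma(\Ic\Jc)$.
\end{enumerate}
In particular, if $\Ic$ is proper, then $A=X^*X-XX^*$ for some $X\in\Ic$ if and
only if $\theta\in\Sigma(\Ic^2)$.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). If $A=[S,Y]$, then taking adjoints gives
$A=-[S,Y^*]$, and so (i) holds with $T=(Y-Y^*)/2\im$. That (i) implies (iii)
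follows from \eqref{eq:lower}. If (iii) holds then $\theta(n)\to0$, because
$\Ic\Jc$ is proper, and so $A$ is balanced. Choose $g\in\Sigma(\Ic)$ and
$h\in\Sigma(\Jc)$ with $g_nh_n\ge\theta(n)$. The operators in \eqref{eq:upper}
then lie in $\Ic$ and $\Jc$. The last statement follows from \eqref{eq:self}.
\end{proof}

Thus the set of these commutators depends only on the product $\Ic\Jc$. For
finite sums of commutators the corresponding fact is one of the main results
of \cite{DFWW}. To compare the two problems we bound $\theta$ in terms of
$\Delta(n)=|c(n)-c(-n)|$.

\begin{lem}\label{lem:bounds}
For $n\ge1$,
\[
\max\Bigl\{\frac{\Delta(n)}n,\frac{\alpha_{2n}}2,\frac{\beta_{2n}}2\Bigr\}
\le\theta(n)\le\max\{\Delta(n),\alpha_{n+1},\beta_{n+1}\}.
\]
\end{lem}

\begin{proof}
For the lower bound take $m=\pm n$ and $m=\pm2n$ in \eqref{eq:theta}. For the
upper bound use
\[
c(m)-\cu(n)\le\Delta(n)+(|m|-n)^+\max\{\alpha_{n+1},\beta_{n+1}\}.\qedhere
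\]
\end{proof}

Let $(\lambda_n)_{n\ge1}$ list the non-zero eigenvalues of $A$ in order of
decreasing modulus, completed with zeros if necessary. The theorem of
\cite{DFWW} states that a self-adjoint $A\in\Ic\Jc$ is a finite sum of
commutators $[X,Y]$ with $X\in\Ic$ and $Y\in\Jc$ if and only if
\begin{equation}\label{eq:DFWW}
|\lambda_1+\cdots+\lambda_n|/n\le w_n\quad(n\ge1)
\qquad\text{for some }w\in\Sigma(\Ic\Jc).
\end{equation}
Combining this with Theorem~\ref{thm:ideals} we can find the least number of
terms for each $A$. The splitting into alternate blocks in the proof is a
well-known device \cite{Fack,DFWW}.

\begin{cor}\label{cor:length}
Let $A\in\Ic\Jc$ be self-adjoint and non-zero. The least number of terms
$\im[S,T]$, with self-adjoint $S\in\Ic$ and $T\in\Jc$, whose sum is $A$ is one
if $\theta\in\Sigma(\Ic\Jc)$. It is two if this fails but \eqref{eq:DFWW}
holds. In all other cases $A$ is not such a sum.
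\end{cor}

\begin{proof}
We need only show that two terms suffice under \eqref{eq:DFWW}. Enlarging $w$,
we may suppose that $|\lambda_n|\le w_n=g_nh_n$ with $g\in\Sigma(\Ic)$ and
$h\in\Sigma(\Jc)$. For $j\ge0$ let $E_j$ project onto the eigenvectors with
indices $2^j\le n<2^{j+1}$, and let $b_j=\sum_{n<2^j}\lambda_n$. Put
\[
A''=\sum_{j\text{ odd}}b_{j+1}\bigl(2^{-j}E_j-2^{-j-1}E_{j+1}\bigr),
\qquad A'=A-A'' .
\]
Then $A''$ is a direct sum of blocks on the ranges of $E_j+E_{j+1}$ for odd
$j$, and $A'$ is a direct sum of such blocks for even $j$. Each block has trace
zero and norm at most $3w_{2^j-1}$. Apply Lemma~\ref{lem:block} to each
non-zero block. The resulting direct sums lie in $\Ic$ and $\Jc$, since the
block labelled $j$ involves only indices below $2^{j+2}$.
\end{proof}

\begin{rem}\label{rem:CH}
Suppose that in \eqref{eq:theta} we divide by $|m|+n$, as in the slopes of
\cite{CH}, and call the result $\vartheta(n)$. The proof of
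Lemma~\ref{lem:bounds} gives
\[
\max\Bigl\{\frac{\Delta(n)}{2n},\frac{\alpha_{2n}}3,\frac{\beta_{2n}}3\Bigr\}
\le\vartheta(n)\le\max\Bigl\{\frac{\Delta(n)}n,\alpha_{n+1},\beta_{n+1}\Bigr\}.
\]
Also $\Delta(n)$ differs from $|\lambda_1+\cdots+\lambda_n|$ by at most
$n|\lambda_{n+1}|$. Hence $\vartheta\in\Sigma(\Ic\Jc)$ if and only if
$A\in\Ic\Jc$ and \eqref{eq:DFWW} holds. The two ways of drawing the tangent
therefore correspond exactly to one commutator and to two.
\end{rem}

\section{Representations in Schatten classes}\label{sec:schatten}

For $0<p<\infty$ let $\Cc_p$ be the Schatten class, with
$\|B\|_p^p=\sum s_n(B)^p$. Let $\Cc_\infty=B(\Hc)$, with the operator norm.
Throughout this section $0<p<\infty$, $0<q\le\infty$ and $1/r=1/p+1/q$. We say
that $A$ has a \emph{$(p,q)$-representation} if $A=\im[S,T]$ with self-adjoint
$S\in\Cc_p$ and $T\in\Cc_q$.

\begin{thm}\label{thm:schatten}
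A compact self-adjoint operator has a $(p,q)$-representation if and only if
$\sum_n\theta(n)^r<\infty$. In that case
\[
\tfrac12\,4^{-1/r}\|\theta\|_{\ell^r}\le\inf\|S\|_p\|T\|_q
\le500^2\,32^{1/r}\|\theta\|_{\ell^r},
\]
where the infimum is over all $(p,q)$-representations. In particular, $A$ is
the self-commutator of a Hilbert--Schmidt operator if and only if
$\sum_n\theta(n)<\infty$.
\end{thm}

\begin{proof}
We have $\sum\theta(n)^r\le4\sum\theta(4n)^r$, so necessity and the lower bound
follow from \eqref{eq:lower} and H\"older's inequality. For the converse use
\eqref{eq:upper} with $g_n=\theta(n)^{r/p}$ and $h_n=\theta(n)^{r/q}$, taking
$h_n=1$ if $q=\infty$.
\end{proof}

We finish by evaluating the criterion for three kinds of spectrum.

\subsection{Operators with finitely many negative eigenvalues}

\begin{cor}
Let $A$ be self-adjoint and of trace class, with $\tr A=0$ and
$1\le\rank A_-=d<\infty$. Then $A$ has a $(p,q)$-representation if and only if
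$\sum_n\bigl(\sum_{i>n}\alpha_i\bigr)^r<\infty$.
\end{cor}

\begin{proof}
For $n\ge d$ we have $\cu(n)=c(n)$, and $c(m)\le c(-d)=c(\infty)$ for all $m$.
Hence $d^{-1}\sum_{i>n}\alpha_i\le\theta(n)\le\sum_{i>n}\alpha_i$.
\end{proof}

\begin{exmp}[Weiss's diagonal operators]
Let $A$ be diagonal with entries $-\sum_n\alpha_n,\alpha_1,\alpha_2,\dots$.
Weiss \cite{Weiss} showed that $A$ is a finite sum of commutators of
Hilbert--Schmidt operators if and only if $\sum\alpha_n\log n<\infty$. By the
corollary, it is a single self-commutator of such an operator if and only if
$\sum n\alpha_n<\infty$.
\end{exmp}

\subsection{Operators whose eigenvalues decay like powers}

\begin{thm}
Let $A$ be balanced, with $\alpha_n\asymp n^{-a}$ and $\beta_n\asymp n^{-b}$.
\begin{enumerate}
\item If $0<a\le b<1$, then $A$ has a $(p,q)$-representation if and only if
\[
r>\frac{1-a}{a(1-b)} .
\]
\item If $1<a\le b$, then $A$ has a $(p,q)$-representation if and only if
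\[
r>\frac{b-1}{b(a-1)} .
\]
\item If $0<a<b=1$, then $A$ has no $(p,q)$-representation for any $p$ and $q$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G=\max\{G_+,G_-\}$. By \eqref{eq:dual} and continuity,
$G(\theta(n))=\cu(n)$.

In the first case $G(t)\asymp t^{-(1-a)/a}$ as $t\to0$, and
$\cu(n)\asymp n^{1-b}$. So $\theta(n)\asymp n^{-a(1-b)/(1-a)}$. In the third
case $G$ has the same order but $\cu(n)\asymp\log n$, so
$\theta(n)\asymp(\log n)^{-a/(1-a)}$. In the second case
\[
c(\infty)-G(t)=\min\Bigl\{\sum_i\min(\alpha_i,t),\ \sum_i\min(\beta_i,t)\Bigr\}
\asymp t^{(b-1)/b},
\]
and $c(\infty)-\cu(n)\asymp n^{1-a}$. So
$\theta(n)\asymp n^{-b(a-1)/(b-1)}$. Now apply Theorem~\ref{thm:schatten}.
\end{proof}

By contrast, Corollary~\ref{cor:length} shows that in all three cases two
commutators suffice as soon as $r>1/a$. In the first and third cases, making
the negative eigenvalues smaller makes a single commutator harder to find.

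\begin{exmp}[Harmonic decay]
When $a=b=1$ the constants affect the exponent. Suppose that
$\alpha_n\sim\kappa/n$ and $\beta_n\sim1/n$, with $\kappa\ge1$. Then
$G(t)\sim\kappa\log(1/t)$ and $\cu(n)\sim\log n$, so
$\theta(n)=n^{-1/\kappa+o(1)}$. There is a $(p,q)$-representation if
$r>\kappa$, and none if $r<\kappa$.
\end{exmp}

\subsection{Operators of finite rank}

A self-adjoint operator of finite rank and trace zero always has a
$(p,q)$-representation, and Theorem~\ref{thm:schatten} gives its least cost up
to a factor independent of the rank. The weighted shifts of
Lemma~\ref{lem:block} do not achieve this, however the eigenvalues are ordered.

\begin{exmp}
Let $d\ge2$. Let $A$ have the eigenvalue $1$ with multiplicity $d$, the
eigenvalue $-1$ with multiplicity $d-1$, and the eigenvalue $-d^{-2}$ with
multiplicity $d^2$. Then $\theta(n)\le1$ for all $n$, $\theta(n)\le1/d$ for
$n\ge d-1$, and $\theta(n)=0$ for $n\ge d^2+d-1$. So $\sum\theta(n)\le2d$, and
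$A=X^*X-XX^*$ for some $X$ with $\|X\|_2^2\le Cd$, where $C$ is an absolute
constant.

Suppose instead that $X$ is a weighted shift along some ordering of the
eigenvectors. Its squared weights are the partial sums of the eigenvalues.
These are non-negative and pass through every residue $k/d^2$ modulo $1$.
Therefore $\|X\|_2^2\ge(d^2-1)/2$.
\end{exmp}

\end{document}
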